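\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cInd}{c-Ind}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\e}{\mathbf{e}}

\begin{document}

\title{Harish-Chandra's uniqueness theorem for supercuspidal representations, on an arbitrary elliptic torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A discrete series representation of a real group is determined by its character on one compact torus. Adrian proved a counterpart for $\mathrm{PGL}(2,F)$ and used it to describe the local Langlands correspondence. We prove the counterpart for every tame reductive group $G$ over a non-archimedean local field $F$ and every elliptic maximal torus $S$. We assume that the residual characteristic is odd and prime to the order of the Weyl group, and that the residue field is large in terms of $\dim G$. A regular supercuspidal representation attached to $S$ is then determined, among all irreducible representations, by its character on a canonical subset of $S(F)$. Earlier theorems for general groups required $S(F)$ to have many very regular elements, and ramified tori often have none. We also find exactly when the very regular elements suffice, and we show that some hypothesis on the residue field is necessary.
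\end{abstract}

\section{Introduction}

In this paper, we ask whether a supercuspidal representation can be recognized from its character on a single torus. Over $\mathbb{R}$, Harish-Chandra's answer to this question for the discrete series underlies the construction of the local Langlands correspondence. A discrete parameter gives a genuine character of a double cover of the compact torus, this character gives a function on the torus, and the function singles out a representation.

Adrian \cite{adrian} carried this procedure over to $\mathrm{PGL}(2,F)$, for $F$ a $p$-adic field with $p$ odd. He showed that Harish-Chandra's formula, on a canonical subset of an elliptic torus, is the character of exactly one supercuspidal representation, and that the resulting map is the Langlands correspondence.

Let us recall what is known for other groups. Let $F$ be a non-archimedean local field whose residue field has cardinality $q$ and characteristic $p$. Throughout, $G$ is a connected reductive $F$-group with absolute Weyl group $W$, and we assume that
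\begin{center}
$G$ splits over a tame extension of $F$, and $p \nmid 2|W|$.
\end{center}
Kaletha \cite{regular} attaches an irreducible supercuspidal representation $\pi(S,\theta)$ to an elliptic maximal torus $S$ and a regular character $\theta$ of $S(F)$. We normalize it by the twisted Yu construction of Fintzen, Kaletha and Spice \cite{fks}. One may replace $\theta$ by a genuine character $\tilde\theta$ of a double cover $S(F)_{\pm}$ (see \cite{covers}, \cite[Section 1.3]{icm} and \cite{fk}).

Call $\gamma \in S(F)$ \emph{very regular} if $\alpha(\gamma)-1$ is a unit for every root $\alpha$. At such elements the character has Harish-Chandra's form:
\begin{equation}\label{eq:hc}
\Theta_{\pi(S,\theta)}(\gamma) = \frac{\epsilon(G,S)}{|D(\gamma)|^{1/2}} \sum_{w \in N_G(S)(F)/S(F)} a_S({}^w\tilde\gamma)\, \tilde\theta({}^w\tilde\gamma).
\end{equation}
Here $\tilde\gamma$ is a lift of $\gamma$, $D$ is the Weyl discriminant, and $\epsilon(G,S)$ is an explicit fourth root of unity. The genuine sign function $a_S$ and the ratio $\tilde\theta/\theta$ depend only on the restriction of $\theta$ to the pro-$p$ part of $S(F)$. See \cite[Proposition 4.3.2]{fks} and \cite{chanoi}.

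Following work of Henniart \cite{henniart} on $\mathrm{GL}(n)$, Chan and Oi \cite{chanoi} proved that $\pi(S,\theta)$ is determined among supercuspidal representations by its character on the very regular elements of $G(F)$, provided that $S(F)$ has sufficiently many of them. For unramified $S$, this holds when $q$ is large. For ramified $S$, it can fail for every $q$: no ramified torus of $\mathrm{SL}(2)$ has a very regular element. This gap is discussed in \cite[Section 1.2]{chanoi} and \cite[Section 1.2]{icm}.

We close it by using a larger set. In section \ref{notation} we define the set $S(F)^{\gen}$ of \emph{generic} elements. It depends only on $S \subset G$, and it has density $1-O(1/q)$ in every coset of the parahoric subgroup of $S(F)$. If $S$ is unramified, it is the set of very regular elements. Our main results are the following theorems.

\begin{theorem}\label{main1}
There is a constant $q_0$, depending only on $\dim G$, with the following property. Suppose that $q \geq q_0$. Let $S$ be any elliptic maximal torus of $G$, and let $\theta$ be a regular character of $S(F)$. Let $\pi$ be an irreducible admissible representation of $G(F)$, and let $c \neq 0$ be a constant such that
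$$\Theta_{\pi}(\gamma) = c\, \Theta_{\pi(S,\theta)}(\gamma) \quad \text{for all } \gamma \in S(F)^{\gen}.$$
Then $c=1$ and $\pi \cong \pi(S,\theta)$.
\end{theorem}

There is no condition on the ramification of $S$, the depth of $\theta$, or the characteristic of $F$. Also, $\pi$ is not assumed to be supercuspidal or tempered. The next theorem says exactly when formula (\ref{eq:hc}) is enough by itself.

\begin{theorem}\label{main2}
In the setting of theorem \ref{main1}, the following are equivalent.

(i) $\pi(S,\theta)$ is the only irreducible admissible representation whose character is given by (\ref{eq:hc}) on the very regular elements of $S(F)$.

(ii) The very regular elements generate the group $S(F)$.
\end{theorem}

Both theorems come from a statement about arbitrary irreducible representations. In section \ref{setup} we define \emph{Howe data} for $S$. For a character $\theta$ that belongs to a Howe datum, possibly a singular one, we define an integer $\langle \pi,\theta \rangle$. It is the multiplicity in $\pi$ of the virtual type built from $\theta$ by the constructions of Deligne--Lusztig and Yu. If $\theta$ is regular, or more generally non-singular, then $\langle \pi,\theta \rangle = \dim \Hom(\pi(S,\theta),\pi)$.

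\begin{theorem}\label{main3}
(i) Suppose that $q$ is large in terms of $m$ and $\dim G$. Let $\pi_1,\dots,\pi_m$ be irreducible admissible representations of $G(F)$, and let $c_j \in \mathbb{C}$. If $\sum_j c_j \Theta_{\pi_j}$ vanishes on $S(F)^{\gen}$, then $\sum_j c_j \langle \pi_j,\theta \rangle = 0$ for every Howe datum for $S$ and every $\theta$ that belongs to it.

(ii) Every irreducible supercuspidal $\pi$ has $\langle \pi,\theta \rangle \neq 0$ for some $S$ and $\theta$.
\end{theorem}

Now let $\varphi$ be a regular supercuspidal parameter. It determines a torus $S$, a genuine character of $S(F)_{\pm}$, and a stable class of embeddings $j : S \rightarrow G$. Kaletha's $L$-packet consists of the representations $\pi(jS,\theta_j)$. If $F$ has characteristic zero and $p$ is large, then \cite[Theorem 4.3.5]{fks} extends (\ref{eq:hc}) to a closed formula at all regular elements. By theorem \ref{main1}, the packet is then exactly the set of irreducible representations whose character is given by this formula on $jS(F)^{\gen}$, for some $j$. This is the description of the correspondence found in \cite{adrian} for $\mathrm{PGL}(2)$.

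For the other supercuspidal parameters, $\theta$ is non-singular and $\pi(S,\theta)$ may be reducible \cite{packets}. Theorem \ref{main3} shows that an irreducible representation whose character agrees on $S(F)^{\gen}$ with that of a constituent is itself a constituent. So the character on one torus still determines the parameter.

We briefly describe the proof. We pass from the character of $\pi$ to its traces on smaller and smaller isotypic subspaces, one Moy--Prasad level at a time. The difficult levels are those where a root has the same depth on $\theta$ as on a generic element of $S(F)$. There the character is a sum of Kloosterman type, and not a short sum of characters of $S(F)$. We recover the coefficient of $\theta$ in such a sum as a trace of Frobenius on vanishing cycles. This is the main new step, and it occupies section \ref{finite}. Sections \ref{positive} and \ref{zero} treat the positive levels and level zero.

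Finally, we comment on the hypothesis on $q$. Adrian's theorem needs none, so we recover its uniqueness statement only for large $q$. In general some hypothesis is necessary: we show in section \ref{small} that the conclusion of theorem \ref{main1} fails for $\mathrm{SL}(2,\mathbb{Q}_5)$. We have not computed $q_0$, and we do not know whether the character on all of $S(F)^{reg}$ suffices when $q$ is small.

\section{Notation and Definitions}\label{notation}

Let $k$ be the residue field of $F$, let $\psi$ be a nontrivial character of $k$, and let $\ord$ be the valuation with $\ord(F^*) = \mathbb{Z}$. The character $\Theta_\pi$ is a locally constant function on the regular semisimple set, in any characteristic \cite{ms}. We fix an integer $m \geq 2$. A quantity is \emph{bounded} if it is bounded in terms of $m$ and $\dim G$. The expressions ``$q$ is large'' and $O(1/q)$ are meant in the same sense.

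Let $S$ be an elliptic maximal torus with root system $R$, and write $h_\alpha = d\alpha^\vee(1)$. The torus splits over a tame Galois extension $E/F$, with group $\Gamma$ and ramification index $e$. Let $x$ be a $\Gamma$-fixed point in the apartment of $S$ over $E$. Its image $[x]$ in the reduced building is unique, and is fixed by $S(F)$.

We may choose $E$ so that $x$ is special over $E$. Indeed, consider an irreducible component of $R$ and the corresponding factor of the apartment. The stabilizer of this component in $\Gamma$ has a unique fixed point in the factor. It therefore acts through a group of automorphisms of the component, and such a group has order prime to $p$. The fixed point is the barycenter of an orbit of special points, so it becomes special over a tame extension.

An \emph{intermediate group} is the connected reductive $F$-subgroup $H \supset S$ defined by a closed, symmetric, $\Gamma$-stable subset $R_H \subset R$. We write $H_{x,t} \subset H(F)$ and $S_t \subset S(F)$ for the Moy--Prasad subgroups, and $H_{[x]}$ for the stabilizer of $[x]$ in $H(F)$. For $t>0$ we identify $H_{x,t}/H_{x,t+}$ with $\mathfrak{h}_{x,t:t+}$.

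Let $\mathsf{H}$ be the reductive quotient at $x$ of $H$ over $E$, regarded as a group over $\overline{k}$, and let $\mathsf{h}$ be its Lie algebra. It has the same root datum as $H$. A generator $\sigma$ of the inertia subgroup of $\Gamma$ acts on $\mathsf{H}$ and preserves $\mathsf{S}$. By tame descent (see \cite[Section 4]{ry}), the reductive quotient $\overline{H}$ of $H$ over $F$ is a $k$-form of $(\mathsf{H}^\sigma)^\circ$. For $t \in \frac{1}{e}\mathbb{Z}$, division by a power of a uniformizer of $E$ identifies $\mathfrak{h}_{x,t:t+} \otimes \overline{k}$ with an eigenspace $\mathsf{h}(t)$ of $\sigma$. These spaces grade $\mathsf{h}$ by $\frac{1}{e}\mathbb{Z}/\mathbb{Z}$, and the dual of $\mathsf{h}(t)$ is $\mathsf{h}^*(-t)$. If $M \subset H$ are intermediate groups, we embed $\mathsf{m}^*$ in $\mathsf{h}^*$ by extending by zero on the other root spaces.

Since $p \nmid |W|$, the Cartan matrix of every subsystem of $R$ is invertible modulo $p$. Moreover, $\mathsf{h} \cong \mathsf{h}^*$ as $\mathsf{H}$-modules, the orbit maps in $\mathsf{h}$ are separable, and the number of nilpotent orbits is bounded \cite[Section 2]{jantzen}.

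By the Jordan--Zassenhaus theorem, the root datum of $\mathsf{H}$ with its action of $\sigma$ lies in a finite list that depends only on $\dim G$. This action determines $\sigma$ up to conjugation by an element of $\mathsf{S}$, in the sense that any two choices differ by such an inner automorphism. Hence $\mathsf{H}$, $\mathsf{H}^\sigma$ and the coadjoint action are given by boundedly many polynomials of bounded degree in boundedly many variables.

\begin{definition}
For $\alpha \in R$, let $\delta_\alpha$ be the least $t \geq 0$ in $\frac{1}{e}\mathbb{Z}$ such that $d\alpha$ is nonzero on $\mathsf{s}(t)$. For $\gamma \in S(F)$, let $n_\alpha(\gamma) = \ord(\alpha(\gamma)-1) \in [0,\infty]$. We call $\gamma$ \emph{generic} if
$$n_\alpha(\gamma) \leq \delta_\alpha \quad \text{for all } \alpha \in R.$$
We write $C^{\gen}$ for the set of generic elements of a subset $C \subset S(F)$.
\end{definition}

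For example, if $G = \mathrm{SL}(2)$, then $\delta_\alpha$ is $0$ for an unramified torus and $1/2$ for a ramified one.

\begin{lemma}\label{generic}
(1) If $d\alpha$ vanishes on $\mathsf{s}(t)$, then $X(h_\alpha)=0$ for all $X \in \mathsf{s}^*(-t)$.

(2) We have $\delta_\alpha=0$ if and only if $\alpha$ is nontrivial on $\overline{S}$.

(3) If $C$ is a coset of $S_0$ in $S(F)$, then $C^{\gen}$ has density $1-O(1/q)$ in $C$.

(4) Let $q>|R|$ and $t \geq 0$. If $n_\alpha(\gamma) \leq \delta_\alpha$ whenever $\delta_\alpha \leq t$, then $\gamma S_{t+}$ contains a generic element.
\end{lemma}

\begin{proof}
The roots $\beta$ with $d\beta=0$ on $\mathsf{s}(t)$ form a $\sigma$-stable subsystem. Let $Q$ be its coroot lattice. Its Cartan matrix is invertible modulo $p$, so $\mathsf{s} = (Q \otimes \overline{k}) \oplus \bigcap_\beta \ker d\beta$. The second summand contains $\mathsf{s}(t)$, so the first lies in the sum of the other eigenspaces. This proves (1).

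For $t=0$, it also shows that $\sigma$ fixes no nonzero vector of $Q$. Thus $\delta_\alpha>0$ implies $\sum_{j=0}^{e-1} \sigma^j\alpha^\vee=0$, and hence $\sum_j \sigma^j\alpha=0$. Then $\alpha$ is trivial on the connected group $\overline{S}$. The converse is clear, and (2) follows.

The elements of $C$ with $n_\alpha>\delta_\alpha$ form at most one coset of the group $\{s \in S_0 : n_\alpha(s)>\delta_\alpha\}$. If $\delta_\alpha>0$, this group meets $S_{\delta_\alpha}$ in a subgroup of index at least $q$, because $d\alpha$ is $k$-linear and nonzero on $S_{\delta_\alpha}/S_{\delta_\alpha+}$. If $\delta_\alpha=0$, it is the preimage of $N(k)$, where $N \subset \overline{S}$ is the common kernel of the Galois conjugates of $\alpha$. The group $N$ has smaller dimension than $\overline{S}$ and boundedly many components, so $N(k)$ has density $O(1/q)$. This proves (3). The same count inside $\gamma S_{t+}$, for the roots with $\delta_\alpha>t$, proves (4).
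\end{proof}

Let $f$ be a positive, concave, $\Gamma$-invariant function on $R_H \cup \{0\}$. We allow values of the form $r+$, including $0+$. Let $H(E)_f$ be the associated group at $x$, and let $H_f = H(E)_f \cap H(F)$. We will use the vanishing of $H^1(\Gamma,H(E)_f)$ \cite[Proposition 2.2]{yu} to lift rational points of quotients. Put $n_0(\gamma)=\infty$ and $u_\gamma(z) = \gamma^{-1}z\gamma z^{-1}$.

\begin{lemma}\label{commutator}
Let $\gamma \in S(F)$ and $0<b \leq a$. Let $g : R_H \cup \{0\} \rightarrow [a,a+b]$ be $\Gamma$-invariant, and set $f(\alpha) = \max(b, g(\alpha)-n_\alpha(\gamma))$. Then $f$ and $g$ are concave, and $u_\gamma(H_f) \subset H_g$.

If $a$ is real, then the image of $u_\gamma(H_f)$ in $\mathfrak{h}_{x,a:a+}$ consists of all rational points of the sum of the root spaces with $g(\alpha)=a$ and $b+n_\alpha(\gamma) \leq a$.
\end{lemma}

\begin{proof}
The function $g$ is concave because $a \leq g \leq 2a$. Let $f_0(\alpha) = \max(b,a-n_\alpha(\gamma))$. If $\beta = \sum \alpha_i$, then $n_\beta(\gamma) \geq \min n_{\alpha_i}(\gamma)$, so $f_0(\beta) \leq \max f_0(\alpha_i)$. Since $b \leq f_0 \leq f \leq f_0+b$, the function $f$ is concave.

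The group $H(E)_{x,b}$ normalizes $H(E)_g$, as the commutators lie in $H(E)_{x,a+b}$. Conjugation by $\gamma$ multiplies the coordinate on the root group of $\alpha$ by $\alpha(\gamma)$. It is therefore trivial on the generators of $H(E)_fH(E)_g/H(E)_g$, which gives the inclusion.

Modulo $H(E)_{x,a+}$, the map $u_\gamma$ is a $\Gamma$-equivariant homomorphism on $H(E)_f$. On the root group of $\alpha$ it is multiplication by $\alpha(\gamma)^{-1}-1$, so its image is the stated sum of root spaces. Its kernel is $H(E)_{f'}$, for the concave function $f'(\alpha) = \max(f(\alpha),(a-n_\alpha(\gamma))+)$. Hence it is surjective on $\Gamma$-fixed points.
\end{proof}

\section{Exponents of orbital sums over a finite field}\label{finite}

Over $\mathbb{R}$, the numerator of a character on a compact torus is a finite sum of exponentials, and the coefficient of each exponential can be read off. In this section we prove a substitute for graded Lie algebras over $k$. The geometry involved, namely Morse theory of a linear function on an orbit, is familiar over $\mathbb{C}$ from the work of Grinberg \cite{grinberg}.

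Let $M \subset H$ be intermediate groups, and let $t \in \frac{1}{e}\mathbb{Z}$. Put
$$L = \overline{M}, \qquad V^* = \mathsf{m}^*(-t), \qquad \mathsf{c} = \mathsf{s}(t), \qquad \mathsf{c}^* = \mathsf{s}^*(-t).$$
All of these are defined over $k$. We assume that $d\alpha$ is nonzero on $\mathsf{c}$ for all $\alpha \in R_M$, and we fix $X \in \mathsf{c}^*(k)$ with $X(h_\alpha) \neq 0$ for all $\alpha \in R_M$. Let $Z$ be the intersection of $V^*$ with a union of at most $m$ fibers of $\mathsf{h}^* \rightarrow \mathsf{h}^*/\!/\mathsf{H}$. Note that $Z \cap \mathsf{c}^*$ has at most $m|W|$ points.

\begin{proposition}\label{exponent}
Suppose that $q$ is large. Let $\mu : V^*(k) \rightarrow \mathbb{C}$ be $L(k)$-invariant and supported on $Z$. Suppose that
$$\hat\mu(Y) := \sum_{\xi \in V^*(k)} \mu(\xi)\psi(\xi(Y))$$
vanishes for all $Y \in \mathsf{c}(k)$ outside a union of at most $|R|$ proper affine subspaces. Then $\mu(X)=0$.
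\end{proposition}

The proof uses three lemmas. The first is a standard argument of Richardson and Vinberg.

\begin{lemma}\label{orbits}
For $\xi \in V^*$, the $L$-orbits in $\mathsf{M}\xi \cap V^*$ are open and closed, and the tangent space to $L\xi$ at $\xi$ is $\mathsf{m}(0) \cdot \xi$. The number of $L(k)$-orbits in $Z \cap V^*(k)$ is bounded.
\end{lemma}

\begin{proof}
The tangent space to $\mathsf{M}\xi \cap V^*$ at $\xi$ lies in $(\mathsf{m} \cdot \xi) \cap V^* = \mathsf{m}(0) \cdot \xi$, which lies in the tangent space to $L\xi$. This gives the first sentence.

The semisimple parts of elements of $Z$ fall into at most $m|W|$ orbits of $\mathsf{M}$. So $Z$ meets boundedly many $\mathsf{M}$-orbits. The number of $L$-orbits in $\mathsf{M}\xi \cap V^*$ is at most the number of components of $\{g \in \mathsf{M} : g\xi \in V^*\}$. By Lang's theorem, the number of $L(k)$-orbits in one $L$-orbit is at most the number of components of a stabilizer. Both numbers are bounded by B\'ezout's theorem.
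\end{proof}

Fix a prime $\ell \neq p$ and an isomorphism $\Ql \cong \mathbb{C}$. The \emph{conductor} of a constructible sheaf on $\mathbb{A}^1_k$ is the sum of its largest stalk dimension, its number of geometric singular points, and its Swan conductors on $\mathbb{P}^1$. Given $a_0 \in k$, choose a geometric Frobenius element $\tau$ in a decomposition group at $a_0$. For a constructible complex $\mathcal{K}$ with geometric generic stalk $\mathcal{K}_{\bar\eta}$, put
$$\Lambda(\mathcal{K}) = \tr(\tau \mid \mathcal{K}_{\bar\eta}) - \tr(\Fr \mid \mathcal{K}_{a_0}).$$
This is the trace of $\tau$ on the vanishing cycles of $\mathcal{K}$ at $a_0$.

\begin{lemma}\label{deligne}
Let $\mathcal{F}_i$ be boundedly many mixed sheaves of bounded conductor, and suppose that $q$ is large. If $\sum_i b_i \tr(\Fr \mid \mathcal{F}_{i,a})=0$ for all $a \in k$, then $\sum_i b_i\Lambda(\mathcal{F}_i)=0$.
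\end{lemma}

\begin{proof}
Let $\mathcal{U}$ be the open set where all the $\mathcal{F}_i$ are lisse. It suffices to show that $\sum b_i \tr(\,\cdot \mid \mathcal{F}_{i,\bar\eta})$ vanishes on the coset of elements of degree one in $\pi_1(\mathcal{U})$.

Replace the sheaves by their irreducible constituents, which are pure. A constituent that is not geometrically irreducible is induced from a proper extension of $k$, so its trace vanishes on this coset. Geometrically isomorphic constituents have proportional traces there. We may therefore assume that the $\mathcal{F}_i$ are geometrically irreducible, geometrically distinct, and of weight zero.

By Deligne's theorem \cite{weil2} and the Grothendieck--Ogg--Shafarevich formula, their trace functions $t_i$ satisfy
$$q^{-1}\sum_{a \in \mathcal{U}(k)} t_i(a)\overline{t_j(a)} = \delta_{ij} + O(q^{-1/2}).$$
For large $q$ the $t_i$ are thus linearly independent, and all the coefficients vanish.
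\end{proof}

Now let $Y \in \mathsf{c}(k)$ be nonzero, and suppose that
\begin{equation}\label{eq:Y}
d\alpha(Y) \neq 0 \ \text{ for } \alpha \in R_M, \qquad v(Y) \neq X(Y) \ \text{ for } v \in (Z \cap \mathsf{c}^*) \setminus \{X\}.
\end{equation}
Take $a_0 = X(Y)$. For $\xi \in Z \cap V^*(k)$, let $f_\xi : L \rightarrow \mathbb{A}^1$ be the map $g \mapsto (g\xi)(Y)$. Put
$$\mathcal{K}_\xi = Rf_{\xi!}\Ql, \qquad \mu_\xi(v) = \#\{g \in L(k) : g\xi=v\}.$$

\begin{lemma}\label{morse}
The cohomology sheaves of $\mathcal{K}_\xi$ have bounded conductor. There is a constant $\lambda \neq 0$, independent of $\xi$, such that $\Lambda(\mathcal{K}_\xi) = \lambda\mu_\xi(X)$.
\end{lemma}

\begin{proof}
Let $P$ be the projective completion of $V^*$, and let
$$I = \{([v:v_0],a) \in P \times \mathbb{A}^1 : v(Y)=av_0\}.$$
This is a smooth hypersurface that contains $V^*$ as an open subset, and $\mathrm{pr} : I \rightarrow \mathbb{A}^1$ is proper. Let $\mathcal{O} = Ro_!\Ql$, where $o : L \rightarrow P$ is the orbit map of $\xi$, and let $\mathcal{N}$ be the pullback of $\mathcal{O}$ to $I$. Then $\mathcal{K}_\xi = R\mathrm{pr}_*\mathcal{N}$.

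We claim that $\mathcal{N}$ is locally acyclic over $\mathbb{A}^1$ outside the finite set $Z \cap \mathsf{c}^*$. By (\ref{eq:Y}), $\mathrm{ad}(Y)$ is bijective on the sum of the root spaces of $\mathsf{m}$. So the annihilator of $[\mathsf{m}(0),Y]$ in $V^*$ is $\mathsf{c}^*$. If $v \notin \mathsf{c}^*$, it follows that the $L$-orbit of $([v:v_0],a)$ is transverse to $I$. The action map
$$L \times I \rightarrow P \times \mathbb{A}^1$$
is then smooth at $(1,([v:v_0],a))$. It is a map over $\mathbb{A}^1$, and it pulls $\mathcal{O} \boxtimes \Ql$ back to $\Ql \boxtimes \mathcal{N}$, because $\mathcal{O}$ is equivariant. The complex $\mathcal{O} \boxtimes \Ql$ is locally acyclic over $\mathbb{A}^1$ \cite[Th.\ finitude, 2.16]{sga4}, and local acyclicity can be checked after smooth pullback. This proves the claim at points with $v \notin \mathsf{c}^*$.

Next, $\mathcal{N}$ vanishes outside the closure of $Z$. If $[v:0]$ lies in this closure, then every homogeneous $\mathsf{H}$-invariant of positive degree vanishes at $v$. So $v$ is nilpotent and nonzero, and $v \notin \mathsf{c}^*$. The claim follows.

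In particular, the cohomology sheaves $\mathcal{H}^i$ of $\mathcal{K}_\xi$ have at most $m|W|$ singular points. By Katz \cite{katz}, the compactly supported Betti numbers of an affine variety are bounded in terms of the number of variables and the number and degrees of the equations. This bounds the stalks of $\mathcal{H}^i$, and hence $H^0_c$ and $H^2_c$ of $\mathcal{H}^i$ on $\mathbb{A}^1_{\overline{k}}$. It also bounds $H^1_c$, which is a subquotient of $H^{i+1}_c(L_{\overline{k}})$ by the Leray spectral sequence. The Grothendieck--Ogg--Shafarevich formula now bounds the Swan conductors.

By (\ref{eq:Y}) and properness, $\Lambda(\mathcal{K}_\xi)$ is the trace of $\tau$ on the stalk at $X$ of the vanishing cycles of $\mathcal{N}$. If $X$ is not in the closure of $L\xi$, then this trace and $\mu_\xi(X)$ both vanish. Otherwise, $\xi$ has the same $\mathsf{M}$-invariants as the regular semisimple element $X$, so $\xi \in \mathsf{M}X$. By lemma \ref{orbits}, $L\xi=LX$, and this orbit is closed in $V^*$. The cohomology sheaves of $\mathcal{O}$ are lisse on it, by equivariance, and $\tr(\Fr \mid \mathcal{O}_X) = \mu_\xi(X)$.

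The function $v \mapsto v(Y)$ on $LX$ has a critical point at $X$. Its Hessian is the form
$$(A,B) \mapsto X([A,[B,Y]])$$
on $\mathsf{m}(0)/\mathsf{s}(0)$. On $\mathsf{m}/\mathsf{s}$, this form is $\sigma$-invariant, and it pairs the root spaces of $\alpha$ and $-\alpha$ by $\pm d\alpha(Y)X(h_\alpha) \neq 0$. So the Hessian is nondegenerate. As $p$ is odd, the vanishing cycles of the constant sheaf of $LX$ at $X$ have total dimension one \cite[Expos\'e XV]{sga7}. This also holds when $LX$ is a point. We take $\lambda$ to be the trace of $\tau$ on them.
\end{proof}

\begin{proof}[Proof of proposition \ref{exponent}]
If $\mathsf{c}=0$, then $M=S$ and $V^*=0$, and the statement is clear. Otherwise, choose a nonzero $Y \in \mathsf{c}(k)$ that satisfies (\ref{eq:Y}) and is parallel to none of the given affine subspaces. This is possible for large $q$, since we need only avoid boundedly many proper subspaces. Then $\hat\mu(uY) \neq 0$ for at most $|R|$ values of $u \in k$. By Fourier inversion, the function
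$$N(a) = \sum_{\xi(Y)=a}\mu(\xi)$$
is a linear combination of at most $|R|$ additive characters. These are the trace functions of Artin--Schreier sheaves, which are lisse on $\mathbb{A}^1$ and are therefore killed by $\Lambda$.

On the other hand, lemma \ref{orbits} gives $\mu = \sum b_\xi\mu_\xi$, with boundedly many terms. Thus $N(a) = \sum b_\xi \tr(\Fr \mid \mathcal{K}_{\xi,a})$, and the $\mathcal{K}_\xi$ are mixed by \cite{weil2}. Lemmas \ref{deligne} and \ref{morse} give
$$0 = \sum b_\xi\Lambda(\mathcal{K}_\xi) = \lambda\mu(X). \qedhere$$
\end{proof}

\section{The positive depth part of a character}\label{positive}

In this section we show that a linear relation among characters on generic elements descends to the depth zero parts of the representations. In section \ref{setup} we recall Yu's construction and state the result. In section \ref{weights} we show that irreducibility supplies the support condition of proposition \ref{exponent}. Sections \ref{isolating} and \ref{levi} contain the two steps of the induction.

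\subsection{Setup}\label{setup}

\begin{definition}
A \emph{Howe datum} for $S$ consists of twisted Levi subgroups $S \subset G^0 \subset \dots \subset G^d=G$, numbers $0=r_{-1}<r_0<\dots<r_{d-1}$, and characters $\phi_i$ of $G^i(F)$ for $0 \leq i \leq d$, such that

(i) no root of $G^0$ is trivial on $\overline{S}$, that is, $S$ is maximally unramified in $G^0$;

(ii) for $i<d$, $\phi_i$ is $G^{i+1}$-generic of depth $r_i$ in the sense of \cite{yu}.

\noindent A character $\theta$ of $S(F)$ \emph{belongs} to the datum if $\chi_\theta := \theta\prod_i\phi_i^{-1}$ is trivial on $S_{0+}$.
\end{definition}

Every regular or non-singular character belongs to a Howe datum \cite[Proposition 3.6.7]{regular}. Fix a datum. For $i<d$, the restriction of $\phi_i$ to $G^i_{x,r_i}$ is $\psi \circ X_i$ for some $X_i \in \mathsf{s}^*(-r_i)$, and $X_i(h_\alpha) \neq 0$ for $\alpha \in R_{G^{i+1}} \setminus R_{G^i}$. By lemma \ref{generic}, we get
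\begin{equation}\label{eq:delta}
\delta_\alpha \leq r_{i-1} \quad \text{for all } \alpha \in R_{G^i} \text{ and } 0 \leq i \leq d.
\end{equation}

For $1 \leq i \leq d$, let $J^i \subset G^i(F)$ be the group defined by the concave function equal to $r_{i-1}$ on $R_{G^{i-1}} \cup \{0\}$ and to $r_{i-1}/2$ on the other roots of $G^i$. Define $J^i_+$ in the same way, with $(r_{i-1}/2)+$ in place of $r_{i-1}/2$. The restriction of $\phi_{i-1}$ to $G^{i-1}_{x,r_{i-1}}$ extends to a character $\hat\phi_{i-1}$ of $J^i_+$ that is trivial on the group with depths $r_{i-1}+$ and $(r_{i-1}/2)+$. Let $\Phi_i$ be the character $\prod_{j \geq i}\phi_j$ of $G^i(F)$, and put
$$K = G^0_{[x]}J^1 \cdots J^d, \qquad K_1 = G^0_{x,0+}J^1 \cdots J^d, \qquad K_+ = G^0_{x,0+}J^1_+ \cdots J^d_+.$$
Let $\theta_+$ be the character of $K_+$ equal to $\Phi_0$ on $G^0_{x,0+}$ and to $\hat\phi_{i-1}\Phi_i$ on $J^i_+$. Let $\kappa$ be Yu's Heisenberg--Weil representation of $K$, twisted by the sign character of \cite{fks}. We use three known facts.

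\begin{itemize}
\item[(Y1)] An element of $G^i(F)$ that intertwines $(J^i_+,\hat\phi_{i-1})$ lies in $J^iG^{i-1}(F)J^i$ \cite[Theorem 9.4]{yu}.

\item[(Y2)] $\kappa|_{K_1}$ is the only irreducible representation of $K_1$ that contains $\theta_+$. On $G^0_{[x]}$, $\kappa$ is a character times a tensor product of Weil representations. Its trace therefore vanishes nowhere on $G^0_{[x]}$ \cite{howe}.

\item[(Y3)] Let $g \in G^0(F)$. The linear maps $\kappa \rightarrow {}^g\kappa$ that are equivariant for all the groups $J^i \cap {}^gJ^i$ form a line, and they are also equivariant for $G^0_{x,0} \cap G^0_{gx,0}$. This is \cite[Theorem 14.2]{yu}, applied to each tensor factor. It holds for the twisted construction by \cite[Section 4.1]{fks}.
\end{itemize}

For an irreducible representation $\pi$ of $G(F)$, let $\rho(\pi) = \Hom_{K_1}(\kappa,\pi)$. This is a finite-dimensional representation of $G^0_{[x]}/G^0_{x,0+}$, possibly zero. The $\theta_+$-isotypic subspace of $\pi$ is $\kappa \otimes \rho(\pi)$.

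Write $\overline{G}$ for the reductive quotient of $G^0$ at $x$. Then $\overline{S}$ is a maximal torus of $\overline{G}$. Let $\mathsf{U}$ be the unipotent radical of a Borel subgroup over $\overline{k}$ that contains it, and let
$$\mathcal{Y} = \{y \in \overline{G} : y^{-1}\Fr(y) \in \mathsf{U}\}.$$
The group $\overline{G}(k)$ acts on $\mathcal{Y}$ on the left, $\overline{S}(k)$ acts on the right, and $S(F)$ acts by conjugation. For a character $\chi$ of $S(F)/S_{0+}$, let $H^j_c(\mathcal{Y})_\chi$ be the subspace where the right action is by $\chi$. We let $\gamma \in S(F)$ act on it by $\chi(\gamma)$ times conjugation. This makes it a representation of $S(F)G^0_{x,0}$, as in \cite[Section 3.4]{regular}. Put
$$\mathcal{R}_\chi = \epsilon\sum_j(-1)^jH^j_c(\mathcal{Y})_\chi, \qquad \epsilon = (-1)^{\mathrm{rk}_k\overline{G}-\mathrm{rk}_k\overline{S}}.$$

\begin{definition}
If $\theta$ belongs to the Howe datum, we set $\langle \pi,\theta \rangle = \langle \mathcal{R}_{\chi_\theta},\rho(\pi) \rangle$. The pairing on the right is $\dim\Hom_{S(F)G^0_{x,0}}$, extended linearly.
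\end{definition}

If $\theta$ is regular or non-singular, then $\mathcal{R}_{\chi_\theta}$ is a true representation, and
$$\pi(S,\theta) = \cInd_{S(F)G^0_{x,0}K_1}^{G(F)}(\kappa \otimes \mathcal{R}_{\chi_\theta}).$$
In that case Frobenius reciprocity gives
\begin{equation}\label{eq:frobenius}
\langle \pi,\theta \rangle = \dim\Hom_{G(F)}(\pi(S,\theta),\pi).
\end{equation}

We now fix a coset $C$ of $S_0$ in $S(F)$. The rest of section \ref{positive} proves the following.

\begin{theorem}\label{descent}
Suppose that $q$ is large, and let $\pi_1,\dots,\pi_m$ be irreducible. If $\sum_j c_j\Theta_{\pi_j}$ vanishes on $C^{\gen}$, then so does $\sum_j c_j\tr\rho(\pi_j)$.
\end{theorem}

\subsection{On the weights that occur in an irreducible representation}\label{weights}

Let $\pi$ be irreducible. We define representations $V^i$ of $G^i_{[x]}$ by descending induction. Put $V^d = \pi \otimes \phi_d^{-1}$, and let $V^{i-1}$ be the $(J^i_+,\hat\phi_{i-1})$-isotypic subspace of $V^i$, twisted by $\phi_{i-1}^{-1}$. For $t \geq 0$, let $U^i_t(\pi)$ be the space of $G^i_{x,t+}$-fixed vectors in $V^i$. It is finite-dimensional, and
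\begin{equation}\label{eq:bottom}
U^0_0(\pi) \otimes \Phi_0 = \kappa \otimes \rho(\pi).
\end{equation}
For $t>0$, a \emph{weight} of a representation of $H_{[x]}/H_{x,t+}$ is a rational point $\xi$ of $\mathsf{h}^*(-t)$ such that the character $\psi \circ \xi$ of $H_{x,t}$ occurs in it.

\begin{lemma}\label{intertwine}
Let $t>0$ or $t=0+$. Let $\nu$ and $\nu'$ be characters of $G^i_{x,t}J^{i+1}_+ \cdots J^d_+$ that agree with $\theta_+$ on $J^j_+$ for $j>i$. Suppose that $g \in G(F)$ intertwines $\nu$ with $\nu'$. Then the double coset of $g$ under $J^{i+1} \cdots J^d$ contains an element of $G^i(F)$ that intertwines their restrictions to $G^i_{x,t}$.
\end{lemma}

\begin{proof}
Suppose that $i<d$. By (Y1), $g \in J^dG^{d-1}(F)J^d$. The commutators of $J^d$ with $G^{d-1}_{x,0+}J^d_+$ lie in $\ker\hat\phi_{d-1}$, and $\Phi_d$ kills them. So $J^d$ normalizes both characters, and we may take $g \in G^{d-1}(F)$. Now restrict to $G^i_{x,t}J^{i+1}_+ \cdots J^{d-1}_+$ and repeat the argument in $G^{d-1}$.
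\end{proof}

The case $i=d$ of the next lemma is due to Moy and Prasad \cite{mp1}; see also \cite{cdt}.

\begin{lemma}\label{pure}
Let $t>0$ and $H=G^i$. All weights of $U^i_t(\pi)$ lie in one fiber of $\mathsf{h}^* \rightarrow \mathsf{h}^*/\!/\mathsf{H}$.
\end{lemma}

\begin{proof}
Two weights $\xi$ and $\xi'$ give two characters of $H_{x,t}J^{i+1}_+ \cdots J^d_+$ that occur in $\pi$. Since $\pi$ is irreducible, they intertwine. By lemma \ref{intertwine}, and since $\Phi_i$ is a character of $H(F)$, some $g \in H(F)$ intertwines $\psi \circ \xi$ with $\psi \circ \xi'$.

It follows that $\xi$ and $\xi'$ have representatives in $\mathfrak{h}^*_{x,-t}$ that are conjugate under $g$ (see \cite{mp1}, \cite[Section 1.8]{adler}). After scaling, we obtain conjugate elements of $\mathfrak{h}^*(E)_{x,0}$ that reduce to $\xi$ and $\xi'$. Every invariant polynomial over the integers of $E$ takes the same value on these two elements. These polynomials separate the geometric points of $\mathsf{h}^*/\!/\mathsf{H}$, by \cite{seshadri}.
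\end{proof}

\subsection{On isolating one weight}\label{isolating}

Let $H$ be an intermediate group, and let $t>0$ lie in $\frac{1}{e}\mathbb{Z}$. Given finite-dimensional representations $U_1,\dots,U_m$ of $H_{[x]}/H_{x,t+}$, we write
$$\Tr(h) = \sum_j c_j\tr(h \mid U_j)$$
for $h$ in the group algebra. Let $\e_\xi$ be the idempotent of the character $\psi \circ \xi$ of $H_{x,t}$.

\begin{proposition}\label{step1}
Suppose that $q$ is large, that $\delta_\alpha \leq t$ for all $\alpha \in R_H$, and that the weights of each $U_j$ lie in one fiber of $\mathsf{h}^* \rightarrow \mathsf{h}^*/\!/\mathsf{H}$. Let $X \in \mathsf{s}^*(-t)$ be rational, with $X(h_\alpha) \neq 0$ whenever $\alpha \in R_H$ and $\delta_\alpha=t$. If $\Tr(\gamma)=0$ for all $\gamma \in C^{\gen}$, then $\Tr(\gamma\e_X)=0$ for all $\gamma \in C^{\gen}$.
\end{proposition}

\begin{proof}
Fix $\gamma \in C^{\gen}$, and let $M$ be the intermediate group with
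$$R_M = \{\alpha \in R_H : n_\alpha(\gamma) \geq t\}.$$
For $\alpha \in R_M$ we have $n_\alpha(\gamma)=\delta_\alpha=t$. So $M$ and $X$ satisfy the assumptions of section \ref{finite}, whose notation we use.

The Cartan matrix of $R_M$ is invertible modulo $p$. Hence there is a unique $Y_0 \in \mathfrak{s}(E)_{t:t+}$ in the span of the coroots of $M$ such that $d\alpha(Y_0)$ is the leading term of $\alpha(\gamma)-1$ for all $\alpha \in R_M$. By uniqueness $Y_0$ is rational. Lift it to $y_0 \in S_t$, and put $\gamma' = \gamma y_0^{-1}$. Then $n_\alpha(\gamma')>t$ on $R_M$, and $n_\alpha(\gamma')<t$ on $R_H \setminus R_M$. Define
$$\mu(\xi) = \Tr(\gamma'\e_\xi).$$
We check the hypotheses of proposition \ref{exponent}.

Apply lemma \ref{commutator} to $\gamma'$, with $b=0+$ and $g=a=t$. An element $z \in H_f$ commutes with $\e_\xi$, so conjugation by $z$ gives
$$\mu(\xi) = \psi(\xi(u_{\gamma'}(z)))\,\mu(\xi).$$
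Therefore $\mu(\xi)=0$ unless $\xi$ kills the root spaces outside $M$. So $\mu$ is supported on $V^*$, and hence on the set $Z$ cut out by the $m$ given fibers.

Next, $\gamma'$ commutes modulo $H(E)_{x,t+}$ with the generators of $M(E)_{x,0}$. Conjugating by $M_{x,0}$, we see that $\mu$ is $L(k)$-invariant.

Finally, if $y \in S_t$ lifts $Y \in \mathsf{c}(k)$, then $\hat\mu(Y) = \Tr(\gamma'y)$. This vanishes if $\gamma'yS_{t+}$ contains a generic element. A root $\alpha \in R$ with $\delta_\alpha<t$ has $n_\alpha(\gamma'y) = n_\alpha(\gamma) \leq \delta_\alpha$. A root with $\delta_\alpha=t$ has $n_\alpha(\gamma'y) \leq t$ for all $Y$ outside at most one proper affine subspace. By lemma \ref{generic}(4), $\hat\mu$ vanishes outside the union of these subspaces.

Proposition \ref{exponent} now gives $\Tr(\gamma\e_X) = \psi(X(Y_0))\mu(X) = 0$.
\end{proof}

\subsection{On passing to the next twisted Levi subgroup}\label{levi}

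Keep the notation of section \ref{isolating}, with $i \geq 1$, $H=G^i$, $t=r_{i-1}$ and $X=X_{i-1}$. Write $H'=G^{i-1}$ and $\hat\phi=\hat\phi_{i-1}$, and let $\e_+$ be the idempotent of $(J^i_+,\hat\phi)$. The following argument is a qualitative form of the Gauss sum computation of Adler and Spice \cite[Section 5]{as}.

\begin{proposition}\label{step2}
Let $\gamma \in S(F)$. If $\Tr(\gamma\e_X)=0$, then $\Tr(\gamma\e_+)=0$.
\end{proposition}

\begin{proof}
For $t/2<a \leq t$, let $g_a$ be equal to $t$ on $R_{H'} \cup \{0\}$ and to $a$ on the other roots of $H$. Put $A_a=H_{g_a}$, and let $\e(a)$ be the idempotent of $(A_a,\hat\phi)$. Then $\e(t)=\e_X$, and $\e(a)=\e_+$ for $a$ close to $t/2$. There are finitely many jumps between these values. So it suffices to fix $a \in (t/2,t)$, to assume that $\Tr(\gamma\e(a+))=0$, and to prove that
$$\Tr(\gamma j\e(a+))=0 \quad \text{for all } j \in A_a.$$

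Put $b=t-a$. The group $H_{x,b}$ centralizes $A_{a+}$ modulo $H_{x,t+}$, so it commutes with $\e(a+)$. The image $w$ of $j$ in $A_a/A_{a+} \subset \mathfrak{h}_{x,a:a+}$ lies in the sum of the root spaces outside $H'$. Write $w=w'+w''$, where $w'$ involves the roots with $n_\alpha(\gamma) \leq a-b$ and $w''$ involves the others.

Suppose that $w''=0$. Lemma \ref{commutator}, applied to $g_a$, gives $z \in H_{x,b}$ with $j \in u_\gamma(z)A_{a+}$. Then $\Tr(\gamma j\e(a+))$ is a multiple of
$$\Tr(z\gamma z^{-1}\e(a+)) = \Tr(\gamma\e(a+)) = 0.$$

Suppose that $w'' \neq 0$. Apply lemma \ref{commutator} to the function $\alpha \mapsto g_a(\alpha)+$, with $a+$ in place of $a$, and let $f$ be the resulting function. For $z \in H_f$, the element $u_\gamma(z)$ lies in $A_{a+} \cap \ker\hat\phi$. Since $z\gamma jz^{-1} = \gamma\, u_\gamma(z)\, zjz^{-1}$, conjugation by $z$ gives
$$\Tr(\gamma j\e(a+)) = \psi(X([\bar z,w]))\,\Tr(\gamma j\e(a+)),$$
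where $\bar z$ is the image of $z$ in $\mathfrak{h}_{x,b:b+}$. We have $f(\alpha)=b$ for the roots $\alpha$ outside $H'$ with $n_\alpha(\gamma)>a-b$. So $\bar z$ can be any rational point of the sum of their root spaces. This set of roots is symmetric, and $X(h_\alpha) \neq 0$ on it. Hence this space pairs trivially with $w'$ and perfectly with the space containing $w''$. We can therefore choose $z$ with $\psi(X([\bar z,w])) \neq 1$, and the trace vanishes.
\end{proof}

\begin{proof}[Proof of theorem \ref{descent}]
For $t \in \frac{1}{e}\mathbb{Z}$ with $t \geq r_{i-1}$, let $P(i,t)$ be the statement that $\sum_j c_j\tr(\gamma \mid U^i_t(\pi_j))=0$ for all $\gamma \in C^{\gen}$. The set $C^{\gen}$ is compact and consists of regular elements. Since characters are locally constant, $P(d,t)$ holds for large $t$.

Assume $P(i,t)$ with $t>r_{i-1}$. By (\ref{eq:delta}), every root of $G^i$ has $\delta_\alpha<t$. By lemma \ref{pure}, proposition \ref{step1} applies with $X=0$, and it gives $P(i,t-\frac{1}{e})$.

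Assume $P(i,t)$ with $i \geq 1$ and $t=r_{i-1}$. By (\ref{eq:delta}), a root of $G^i$ with $\delta_\alpha=t$ is not a root of $G^{i-1}$. So proposition \ref{step1} applies with $X=X_{i-1}$. Proposition \ref{step2} then gives $P(i-1,t)$, because $U^{i-1}_t=V^{i-1}$.

After finitely many steps we reach $P(0,0)$. The theorem follows from (\ref{eq:bottom}), since $\tr\kappa(\gamma) \neq 0$ by (Y2).
\end{proof}

\section{The depth zero part of a character}\label{zero}

\subsection{On expanding the depth zero part in characters of the torus}

At level zero we use Deligne--Lusztig theory. The method, which is to recognize a short sum of characters from its values on most of a finite torus, is due to Lusztig and is developed in \cite{chanoi}.

\begin{lemma}\label{expansion}
If $\pi$ is irreducible and $\gamma \in S(F)^{\gen}$, then
$$\tr(\gamma \mid \rho(\pi)) = \epsilon\sum_\chi \langle \mathcal{R}_\chi,\rho(\pi) \rangle\,\chi(\gamma),$$
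where $\chi$ runs over the characters of $S(F)/S_{0+}$.
\end{lemma}

\begin{proof}
Let $c_\gamma$ denote conjugation by $\gamma$ on $\mathcal{Y}$. The right side is the trace of $\gamma$ on $\Hom_{\overline{G}(k)}(H^*_c(\mathcal{Y}),\rho(\pi))$, with $\gamma$ acting on cohomology by $c_\gamma$. So it equals
$$|\overline{G}(k)|^{-1}\sum_{g \in \overline{G}(k)} \mathcal{L}(gc_\gamma)\,\tr(g\gamma \mid \rho(\pi)),$$
where $\mathcal{L}$ is the Lefschetz number, an integer. It suffices to show that
\begin{equation}\label{eq:lefschetz}
\mathcal{L}(gc_\gamma) = \#\{h \in \overline{G}(k) : h\gamma h^{-1}=g\gamma\},
\end{equation}
the equation being read modulo $G^0_{x,0+}$.

Embed $\overline{G}$ in a group $G'$ with connected center and the same derived group, and let $S' \supset \overline{S}$ be the corresponding maximal torus. The element $\gamma$ acts trivially on $\overline{S}$, so it acts on $\overline{G}$ as some $\gamma' \in S'(k)$ does. By (\ref{eq:delta}), $n_\alpha(\gamma)=0$ for all roots of $G^0$. Hence $\gamma'$ is regular.

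The variety $\mathcal{Y}'$ for $G'$ is the disjoint union of $[S'(k):\overline{S}(k)]$ right translates of $\mathcal{Y}$. The Lefschetz number of $y \mapsto g\gamma'y\gamma'^{-1}$ on $\mathcal{Y}'$ is $\sum_{\chi'}\chi'(\gamma')^{-1}R_{S'}^{\chi'}(g\gamma')$. By the character formula \cite[Theorem 4.2]{dl} and the regularity of $\gamma'$, this is the number of $h \in G'(k)$ with $h\gamma'h^{-1}=g\gamma'$. Dividing by $[S'(k):\overline{S}(k)]$ gives (\ref{eq:lefschetz}).
\end{proof}

\begin{lemma}\label{series}
Let $\pi$ be irreducible.

(1) Any two irreducible constituents $\rho_1,\rho_2$ of $\rho(\pi)|_{G^0_{x,0}}$ are intertwined by an element of $G^0(F)$.

(2) The characters $\chi$ with $\langle \mathcal{R}_\chi,\rho(\pi) \rangle \neq 0$ have at most $|W|$ distinct restrictions to $S_0$.
\end{lemma}

\begin{proof}
The representations $\kappa \otimes \rho_1$ and $\kappa \otimes \rho_2$ of $G^0_{x,0}K_1$ occur in $\pi$, so some $g \in G(F)$ intertwines them. By lemma \ref{intertwine}, we may take $g \in G^0(F)$. By (Y3), a nonzero intertwining operator is a tensor product, and its second factor $\rho_1 \rightarrow {}^g\rho_2$ is equivariant for $G^0_{x,0} \cap G^0_{gx,0}$. This proves (1).

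For (2), recall that an irreducible representation of $G^0_{y,0}/G^0_{y,0+}$ determines a geometric conjugacy class of pairs $(\overline{T},\nu)$. The character $\nu$ of $\overline{T}(k)$ may be viewed as an element of $X^*(\overline{T}) \otimes \mathbb{Q}/\mathbb{Z}$ \cite[Sections 5--6]{dl}. Lift $\overline{T}$ to a maximal $F^{ur}$-split torus $T$ of $G^0$. All such tori are conjugate over $F^{ur}$. So we obtain an orbit in $X^*(T) \otimes \mathbb{Q}/\mathbb{Z}$ under the Weyl group of $G^0$ over $F^{ur}$. This orbit has at most $|W|$ elements, and it is unchanged by $G^0(F)$-conjugation.

The group $G^0_{x,0} \cap G^0_{gx,0}$ maps onto parabolic subgroups of the reductive quotients at $x$ and $gx$. These have a common Levi quotient, and their unipotent radicals are the images of $G^0_{x,0} \cap G^0_{gx,0+}$ and $G^0_{x,0+} \cap G^0_{gx,0}$ \cite{mp2}. By (1), the Harish-Chandra restrictions of $\rho_1$ and ${}^g\rho_2$ to this Levi quotient share a constituent. Harish-Chandra induction respects geometric conjugacy classes, so $\rho_1$ and $\rho_2$ give the same orbit.

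If $\langle \mathcal{R}_\chi,\rho(\pi) \rangle \neq 0$, then some constituent of $\rho(\pi)$ occurs in some $H^j_c(\mathcal{Y})_\chi$. By \cite[Theorem 6.2]{dl}, $\chi|_{S_0}$ lies in this common orbit.
\end{proof}

\begin{theorem}\label{coset}
Suppose that $q$ is large. Let $\pi_1,\dots,\pi_m$ be irreducible, and let $\theta$ belong to a Howe datum. If $\sum_j c_j\Theta_{\pi_j}$ vanishes on $C^{\gen}$, for a coset $C$ of $S_0$, then
$$\sum_\omega \omega(C)\sum_j c_j\langle \pi_j,\theta\omega \rangle = 0,$$
where $\omega$ runs over the characters of $S(F)/S_0$.
\end{theorem}

\begin{proof}
Put $a_\chi = \sum_j c_j\langle \mathcal{R}_\chi,\rho(\pi_j) \rangle$. Only finitely many $a_\chi$ are nonzero. Fix $\gamma \in C$, and consider the function
$$s \mapsto \sum_\chi a_\chi\,\chi(\gamma)\chi(s)$$
on $\overline{S}(k)$. By theorem \ref{descent} and lemmas \ref{expansion} and \ref{generic}(3), its support has density $O(1/q)$. By lemma \ref{series}, it is a linear combination of at most $m|W|$ characters. A nonzero combination of $N$ characters of a finite abelian group has support of density at least $1/N$, by Parseval's identity and the Cauchy--Schwarz inequality. So the function is zero for large $q$. The coefficient of $\chi_\theta|_{S_0}$ in it is $\chi_\theta(\gamma)$ times the stated sum.
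\end{proof}

\subsection{On whether two representations can agree on the torus}

We now prove the theorems of the introduction. For theorems \ref{main1} and \ref{main2} we take $m=2$.

\begin{proof}[Proof of theorem \ref{main3}]
Part (i) follows from theorem \ref{coset}, applied to every coset $C$, and the linear independence of the characters $\omega$.

For (ii), Fintzen's exhaustion theorem \cite{fintzen} gives $\pi = \cInd_K^{G(F)}(\kappa \otimes \rho)$ for a Yu datum. Here $[x]$ is a vertex for $G^0$, and $\rho$ is cuspidal on $G^0_{x,0}$. The definition of $\rho(\pi)$ and the proof of lemma \ref{series}(1) make no use of the torus. So every constituent of $\rho(\pi)$ is intertwined with a cuspidal one by some $g \in G^0(F)$. Cuspidality forces $g[x]=[x]$, and hence all the constituents are cuspidal.

The regular representation of $\overline{G}(k)$ is a linear combination of Deligne--Lusztig characters \cite[Proposition 7.5]{dl}. So one of these characters has nonzero pairing with $\rho(\pi)$, and by cuspidality its torus is elliptic. This torus is $\overline{S}$ for a maximally unramified elliptic torus $S \subset G^0$ with point $[x]$ \cite[Lemma 3.4.4]{regular}. The pairing is $\pm\sum_\chi\langle \mathcal{R}_\chi,\rho(\pi) \rangle$, summed over the extensions $\chi$ of one character of $S_0$. Choose a nonzero term, and put $\theta=\chi\prod_i\phi_i$.
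\end{proof}

\begin{proof}[Proof of theorem \ref{main1}]
By theorem \ref{main3} and (\ref{eq:frobenius}),
$$\dim\Hom_{G(F)}(\pi(S,\theta),\pi) = c.$$
Both representations are irreducible and $c \neq 0$. So they are isomorphic, and $c=1$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main2}]
Let $\omega$ run over the characters of $S(F)/S_0$. Each $\theta\omega$ is regular. The representations $\pi(S,\theta\omega)$ are pairwise non-isomorphic, because $\theta|_{S_0}$ has trivial stabilizer in $N_G(S)(F)/S(F)$ \cite[Section 3.7]{regular}.

Let $C$ be a coset of $S_0$ that contains a very regular element. If $\delta_\alpha>0$, then $\alpha$ is trivial on $\overline{S}$, so $n_\alpha=0$ on all of $C$. Hence $C^{\gen}$ is exactly the set of very regular elements of $C$.

Assume (ii), and let $\pi$ satisfy (\ref{eq:hc}) on the very regular elements. For every such coset $C$, theorem \ref{coset} gives
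$$\sum_\omega\omega(C)\langle \pi,\theta\omega \rangle = 1.$$
By (\ref{eq:frobenius}), $\pi \cong \pi(S,\theta\omega)$ for exactly one $\omega$, and $\omega(C)=1$ for all these cosets. They generate $S(F)$, so $\omega=1$.

Now assume that (ii) fails. If there are no very regular elements, then (i) clearly fails. Otherwise the group that they generate contains $S_0$, since $C^{\gen}$ has density greater than $1/2$. Choose $\omega \neq 1$ trivial on this group. The set of very regular elements is stable under $N_G(S)(F)$, so the right side of (\ref{eq:hc}) is the same for $\theta$ and $\theta\omega$. Thus (i) fails.
\end{proof}

\subsection{On whether the residue field must be large}\label{small}

\begin{proposition}
The conclusion of theorem \ref{main1} is false for $G=\mathrm{SL}(2)$ and $F=\mathbb{Q}_5$.
\end{proposition}

\begin{proof}
Let $I$ be the standard Iwahori subgroup, with pro-$p$ radical $I^+$. For $a,b \in \mathbb{F}_5^*$, define a character of $\pm I^+$ by
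$$\chi_{a,b}(\pm g) = \psi(ag_{12}+bg_{21}/5), \qquad g \in I^+.$$
The representations $\pi_{a,b}$ compactly induced from these characters are the simple supercuspidals of \cite[Section 9]{gr}. They are irreducible, and $\pi_{a,b} \cong \pi_{a',b'}$ only if $(a',b') = (t^2a,t^{-2}b)$ for some $t \in \mathbb{F}_5^*$. This means that $(a',b')=\pm(a,b)$. Let
$$S(F) = \left\{ \begin{pmatrix} u & v \\ 5v & u \end{pmatrix} : u^2-5v^2=1 \right\}.$$
Then $\pi_{1,1}=\pi(S,\theta)$ for a regular character $\theta$ of depth $1/2$.

The generic elements are the $\pm\gamma$ with $\gamma \in S(F) \cap I^+$ and $v$ a unit. Such a $\gamma$ is regular unipotent in the reductive quotients at both ends of the edge fixed by $I$, so it fixes no other edge of the tree. The induced character formula is therefore a sum over the two elements of $I/(\pm I^+)$:
$$\Theta_{\pi_{a,b}}(\pm\gamma) = \psi((a+b)v)+\psi(-(a+b)v).$$
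Since $1+1=3+4$ in $\mathbb{F}_5$, the non-isomorphic representations $\pi_{1,1}$ and $\pi_{3,4}$ have the same character on $S(F)^{\gen}$. This common character vanishes nowhere on $S(F)^{\gen}$.
\end{proof}

\end{document}
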